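\documentclass{article}
\usepackage[letterpaper, portrait, margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\RD}{RD}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{problem}[definition]{Problem}

\title{Upper Bounds on Resolvent Degree\\ from Two Tschirnhaus Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The resolvent degree $\RD(n)$ counts the variables needed to solve the general polynomial of degree $n$ by algebraic functions. Sutherland constructed a function $G(m)$ such that $\RD(n)\leq n-m$ for $n\geq G(m)$, bounded its growth, and compared it with Wolfson's function $F(m)$. We give short proofs of all three results. Two Tschirnhaus transformations, applied one after the other, show that $\RD(n)\leq n-m$ whenever $m\geq 6$ and $n\geq m^2-3m+3$. This simplifies an argument of Reichstein and Scavia by removing its induction and its extremal counterexample. The estimates for $G$ and $F$ can be checked by hand.
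\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns a question that goes back to Hamilton:

\begin{problem}\label{prob:threshold}
Given $m\geq 1$, how large must $n$ be for the general polynomial of degree $n$ to be solvable by algebraic functions of at most $n-m$ variables?
\end{problem}

In terms of resolvent degree (Definition \ref{def:RD}), the problem asks for a threshold beyond which $\RD(n)\leq n-m$. Brauer \cite{Brauer} gave the threshold $(m-1)!+1$ for $m\geq 4$, and Wolfson \cite{Wolfson} lowered it to a function $F(m)$. Sutherland lowered it again, to a function $G(m)$. We recall these functions in Definitions \ref{def:F} and \ref{def:G}. Our aim is a simpler proof of Sutherland's main result.

\begin{theorem}\label{thm:main} \textbf{(Theorem 1.3 of \cite{Sutherland})}
\begin{enumerate}
\item If $m\geq 1$ and $n\geq G(m)$, then $\RD(n)\leq n-m$.
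\item If $d\geq 4$, then $G(2d^2+7d+6)\leq \frac{(2d^2+7d+5)!}{d!}$. Hence $\RD(n)\leq n-2d^2-7d-6$ for all $n\geq\frac{(2d^2+7d+5)!}{d!}$.
\item $G(m)\leq F(m)$ for all $m\geq 1$, and the inequality is strict unless $m\in\{1,2,3,4,5,15,16\}$. Moreover, $F(m)/G(m)\to\infty$ as $m\to\infty$.
\end{enumerate}
\end{theorem}

The cases $m\leq 5$ of the first statement are classical, and we quote them, as \cite{Sutherland} does. All remaining cases follow from one bound, which equals $G(6)=21$ at $m=6$ and is smaller than $G(m)$ afterwards.

\begin{theorem}\label{thm:quadratic} \textbf{(A Quadratic Threshold)}\\
If $m\geq 6$ and $n\geq m^2-3m+3$, then $\RD(n)\leq n-m$.
\end{theorem}

Its proof uses only the fundamental theorem on symmetric polynomials and the fact that $s$ forms in $s+1$ variables have a common zero. The second and third statements of Theorem \ref{thm:main} are inequalities between explicit integers. They are proved as Theorems \ref{thm:growth} and \ref{thm:compare}.

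\paragraph{Historical Remarks}
The proof in \cite{Sutherland} finds linear subspaces on intersections of hypersurfaces. It uses iterated polar cones, case by case, for $6\leq m\leq 14$, and moduli spaces together with a theorem of Debarre and Manivel for $m\geq 15$. The comparison with $F$ rests on Stirling's formula and on explicit computations for $m\leq 377$. Individual thresholds were later reproved or lowered in \cite{Heberle,HS,GG}.

The closest work to ours is that of Reichstein and Scavia \cite{RS}, who proved that $\RD(n)\leq n-m$ for $m\geq 4$ and $n\geq (m-2)^2+2$. Their bound implies Theorem \ref{thm:quadratic}, and \emph{both devices in our proof of that theorem come from their paper}. The first is that a transformation of low degree sees only the first few coefficients of a polynomial. The second is to expand the equations in powers of the constant term, much as in the proof of Tsen's theorem (see \cite{Lang}). Reichstein and Scavia argue by induction on $n$, starting from theorems of Bring and Hamilton. They choose a counterexample with the longest initial run of vanishing coefficients, use its irreducibility, and distinguish two cases according to the length of the run. Their shorter variant \cite[Remark 3.2]{RS} keeps the extremal counterexample and has threshold $(m-1)^2+1$, which is $26$ at $m=6$ and so does not give Theorem \ref{thm:main}.

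Our contribution to the first statement is a direct construction that needs no induction, base cases, extremal choice or irreducibility. Two changes make this possible. We remove $m-2$ terms at once, after nothing more than a translation. We then remove one more term by a transformation of degree $\binom m2$, where \cite{RS} uses degree $n-1$; the smaller degree lets us undo the transformation without knowing anything about $\RD(n-1)$. The second and third statements are not treated in \cite{RS}. For these, one comparison between the dimensions occurring in $F$ and $G$ (Lemma \ref{lem:key}) replaces most of the estimates and computations of \cite{Sutherland}.

\paragraph{Outline of the Paper}
Section \ref{sec:RD} recalls resolvent degree. Section \ref{sec:bounds} proves Theorem \ref{thm:quadratic} and the first two statements of Theorem \ref{thm:main}. Section \ref{sec:compare} proves the third. Appendix \ref{app:values} lists the values of $G(m)$ and $F(m)$ for $m\leq 14$.

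\paragraph{Conventions}
\begin{enumerate}
\item We set $K_n=\CC(a_1,\dotsc,a_n)$, with the $a_i$ independent variables, and fix an algebraic closure $\Omega$ of $K_n$. The general polynomial of degree $n$ is $z^n+a_1z^{n-1}+\cdots+a_n$.
\item A polynomial \emph{splits} over a field if it is a product of linear factors there.
\item A \emph{form} is a homogeneous polynomial of positive degree, or zero. Over an algebraically closed field, any $s$ forms in $s+1$ variables have a non-zero common zero.
\end{enumerate}

\section{Resolvent Degree}\label{sec:RD}

\begin{definition}\label{def:RD} \textbf{(Resolvent Degree)}\\
$\RD(n)$ is the least $\ell$ for which the general polynomial of degree $n$ has a root in the top field of a tower $K_n=E_0\subseteq\cdots\subseteq E_r$ of the following kind. Each step has the form $E_i\cong E_{i-1}\otimes_{F_i}\widetilde F_i$, where $F_i\subseteq E_{i-1}$ has transcendence degree at most $\ell$ over $\CC$ and $\widetilde F_i/F_i$ is finite.
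\end{definition}

The only result on $\RD(n)$ that we take from the literature is the following. The case $m=4$ is due to Bring and Hamilton. The case $m=5$ was sketched by Hilbert and proved by Segre \cite{Segre}. All five cases are contained in \cite[Theorem 1.1]{Wolfson}.

\begin{theorem}\label{thm:classical} \textbf{(The Classical Bounds)}\\
For $m=1,2,3,4,5$, we have $\RD(n)\leq n-m$ whenever $n\geq 2,3,4,5,9$, respectively.
\end{theorem}

To avoid keeping track of towers, we adjoin everything that is allowed at the outset. This device is due to Arnol'd and Shimura and was developed in \cite[Section 6]{Reichstein}.

\begin{definition}\label{def:closure} \textbf{(Level $\ell$ Closure)}\\
Fix $\ell\geq 1$. A sequence $\alpha_1,\dotsc,\alpha_r$ in $\Omega$ is an \textbf{$\ell$-chain} if each $\alpha_i$ is algebraic over $\CC(u_1,\dotsc,u_\ell)$ for some $u_1,\dotsc,u_\ell\in K_n(\alpha_1,\dotsc,\alpha_{i-1})$. The \textbf{level $\ell$ closure} $K$ of $K_n$ is the union of the fields $K_n(\alpha_1,\dotsc,\alpha_r)$ over all $\ell$-chains. It is a field, because a concatenation of $\ell$-chains is an $\ell$-chain.
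\end{definition}

\begin{lemma}\label{lem:closure} \textbf{(Properties of the Closure)}
\begin{enumerate}
\item For any $u_1,\dotsc,u_\ell\in K$, the algebraic closure of $\CC(u_1,\dotsc,u_\ell)$ in $\Omega$ lies in $K$. In particular, a monic polynomial over $K$ with at most $\ell$ coefficients outside $\CC$ splits over $K$.
\item If the general polynomial of degree $n$ has a root in $K$, then $\RD(n)\leq\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, take an $\ell$-chain whose field contains all the $u_j$. Any element algebraic over $\CC(u_1,\dotsc,u_\ell)$ can be appended to it.

For the second, take an $\ell$-chain whose field contains the root, and set $E_i=K_n(\alpha_1,\dotsc,\alpha_i)$. The conjugates of $\alpha_i$ over $E_{i-1}$ are all algebraic over the field $\CC(u_1,\dotsc,u_\ell)$ attached to $\alpha_i$. So the coefficients of its minimal polynomial generate a field $F_i$ of transcendence degree at most $\ell$ over $\CC$, and $E_i\cong E_{i-1}\otimes_{F_i}F_i(\alpha_i)$.
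\end{proof}

\section{Upper Bounds on $\RD(n)$}\label{sec:bounds}

\subsection{Tschirnhaus Transformations}

Let $K$ be the level $\ell$ closure of $K_n$, and let
\[
f(z)=z^n+c_1z^{n-1}+\cdots+c_n=\prod_{i=1}^n(z-x_i),\qquad c_j\in K,\quad x_i\in\Omega.
\]
We give $c_j$ \textbf{weight} $j$.

\begin{definition}\label{def:T} \textbf{(Transformations of Degree at Most $s$)}\\
For $T(z)=w_0+w_1z+\cdots+w_sz^s$, the \textbf{Tschirnhaus transform} of $f$ by $T$ is
\[
f_T(z)=\prod_{i=1}^n\bigl(z-T(x_i)\bigr)=z^n+b_1z^{n-1}+\cdots+b_n.
\]
\end{definition}

\begin{lemma}\label{lem:T} \textbf{(Transforming and Transforming Back)}\\
Let $1\leq s\leq\ell$.
\begin{enumerate}
\item Each $b_j$ is a form of degree $j$ in $w_0,\dotsc,w_s$. Its coefficients are integer polynomials in $c_1,\dotsc,c_n$ of weight at most $sj$.
\item Suppose that $w\in K^{s+1}$ is non-zero and $b_1(w)=0$. If $f_T$ splits over $K$, then so does $f$.
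\end{enumerate}
\end{lemma}

\begin{proof}
Up to sign, $b_j$ is the $j^{th}$ elementary symmetric function of the $T(x_i)$. Its coefficients are therefore symmetric polynomials of degree at most $sj$ in the $x_i$. This gives the first claim.

In the second claim $T$ is not constant, since $T=w_0$ would give $b_1=-nw_0\neq 0$. If $f_T$ splits, then $x_i$ is a root of $T(z)-T(x_i)\in K[z]$. This polynomial has degree between $1$ and $\ell$, so it splits by Lemma \ref{lem:closure}.
\end{proof}

\begin{remark}\label{rem:scale} \textbf{(Rescaling)}\\
For any one index $j$, we can arrange that $c_j\in\{0,1\}$. Indeed, if $c_j\neq0$, then $K$ contains some $\lambda$ with $\lambda^j=c_j$, and we replace $f(z)$ by $\lambda^{-n}f(\lambda z)$. This changes neither which coefficients vanish nor whether $f$ splits.
\end{remark}

\subsection{Bounds from Two Transformations}

\begin{proof} \textbf{(Proof of Theorem \ref{thm:quadratic})}\\
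Set $\ell=n-m$. The hypotheses $n\geq m^2-3m+3$ and $m\geq 6$ give
\[
\ell\;\geq\;(m-2)^2-1\;=\;(m-1)(m-3)\;\geq\;\binom m2 .
\]
By Lemma \ref{lem:closure}, it is enough to show that every monic $f\in K[z]$ of degree $n$ splits over $K$. After a translation, $c_1=0$.

\emph{Step 1: removing $m-2$ terms.} Take $s=m-2$. By Lemma \ref{lem:T}, the forms $b_1,\dotsc,b_s$ involve only $c_2,\dotsc,c_{s^2}$. These are $s^2-1\leq\ell$ elements, so $K$ contains the algebraic closure of the field they generate. Hence the $s$ forms have a non-zero common zero in $K^{s+1}$. By Lemma \ref{lem:T}, we may replace $f$ by the corresponding $f_T$. Now $c_1=\cdots=c_{m-2}=0$.

\emph{Step 2: removing one more term.} Rescale so that $c_{m-1}\in\{0,1\}$. Let $E$ be the algebraic closure of $\CC(c_m,\dotsc,c_{n-1})$. There are $\ell$ generators, so $E\subseteq K$. Take $s=\binom m2$. The coefficients of $b_j$ have weight at most $sj<nj$, and so they have degree less than $j$ in $c_n$. Thus
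\[
b_j=b_{j,0}+c_nb_{j,1}+\cdots+c_n^{j-1}b_{j,j-1}
\]
for forms $b_{j,i}\in E[w_0,\dotsc,w_s]$. The indices $j\leq m-1$ contribute $1+2+\cdots+(m-1)=s$ forms $b_{j,i}$. These have a non-zero common zero in $E^{s+1}$, and $b_1,\dotsc,b_{m-1}$ vanish there. Replace $f$ by $f_T$ again. Now $c_1=\cdots=c_{m-1}=0$.

\emph{Step 3: solving.} Rescale so that $c_m\in\{0,1\}$. Only the $\ell$ coefficients $c_{m+1},\dotsc,c_n$ can lie outside $\CC$, so $f$ splits.
\end{proof}

\begin{example} \textbf{(The Bound $\RD(21)\leq 15$)}\\
For $n=21$ and $m=6$, the first transformation has degree at most $4$ and depends on the $15$ coefficients $c_2,\dotsc,c_{16}$. The second has degree at most $15$ and depends on the $15$ coefficients $c_6,\dotsc,c_{20}$. The final polynomial has the $15$ free coefficients $c_7,\dotsc,c_{21}$.
\end{example}

\begin{remark} \textbf{(Two Variations)}\\
Neither of the following is used below.
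\begin{enumerate}
\item Taking $s=m-1$ in Step 1 and omitting Step 2 gives the threshold $m^2-m$. This is less than $G(m)$ for all $m\geq7$, so in that range a single transformation is enough.
\item One can instead run Step 1 for $s=1,2,\dotsc,m-2$ in turn, rescaling $c_s$ before each run. Each run then involves only $c_{s+1},\dotsc,c_{s^2}$, and the proof works whenever $\ell\geq\max\{(m-2)(m-3),\binom m2\}$. For $m\geq 8$ this is exactly the threshold $(m-2)^2+2$ of \cite{RS}, obtained without induction on $n$.
\end{enumerate}
\end{remark}

\subsection{Estimates for the Function $G(m)$}

The rest of the paper is arithmetic. We suppress $m$ from the notation and write
\[
N_d=\frac{(m-1)!}{d!},\qquad \rho_d=m+\frac{1}{m-d}\binom md .
\]

\begin{definition}\label{def:G} \textbf{(Sutherland's Function \cite[Definition 3.26]{Sutherland})}\\
The values $G(1),\dotsc,G(8)$ are $2,3,4,5,9,21,109,325$, and $G(m)=1+N_4$ for $9\leq m\leq14$. Now let $m\geq15$ and $4\leq d\leq m-2$, and put $k=m-d-1$. Let $\vartheta_d$ be the least positive integer $r$ with
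\begin{equation}\label{eq:theta}
(k+1)(r-k)\;\geq\;\sum_{i=2}^d\binom{k+i}{i}\;=\;\binom md-(k+2).
\end{equation}
Then\footnote{The range printed in \cite{Sutherland} also includes $d=m-1$. This gives $k=0$, which is outside the stated domain of the functions involved and is not used in the tables there. Our proofs hold under either reading: the lower bound in Lemma \ref{lem:B} is also valid for $k=0$, and admitting an extra $d$ can only lower $G(m)$.}
\[
B_d=\binom{\vartheta_d+d+1}{d}-(\vartheta_d+1)^2-(\vartheta_d+d),\qquad
G(m)=1+\min_{4\leq d\leq m-2}\max\{N_d,B_d\}.
\]
\end{definition}

In \cite{Sutherland}, $B_d$ is the dimension of a moduli space of intersections of hypersurfaces. We need only the formula.

\begin{lemma}\label{lem:B} \textbf{(Bounds on $B_d$)}\\
For $m\geq15$ and $4\leq d\leq m-2$, we have $m^2\leq B_d<\rho_d^{\,d}/d!$.
\end{lemma}

\begin{proof}
Write $r=\vartheta_d$. Each summand in (\ref{eq:theta}) is at least $k+1$, so $r\geq k+d-1=m-2\geq 13$. Since $4\leq d\leq r+1$,
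\[
B_d\geq\binom{r+5}{4}-(r+2)^2\geq (r+2)^2\geq m^2 .
\]
As $r-1$ fails (\ref{eq:theta}), we have $(k+1)(r-k)<\binom md$. This says that $r+d+1<\rho_d$. Hence $B_d<\binom{r+d+1}{d}<\rho_d^{\,d}/d!$.
\end{proof}

\begin{theorem}\label{thm:bound} \textbf{($G(m)$ is a Threshold)}\\
If $m\geq1$ and $n\geq G(m)$, then $\RD(n)\leq n-m$.
\end{theorem}

\begin{proof}
For $m\leq5$ this is Theorem \ref{thm:classical}. For $m\geq6$ it follows from Theorem \ref{thm:quadratic}, because $G(m)\geq m^2-3m+3$. This inequality is shown in Appendix \ref{app:values} for $m\leq14$, and it follows from Lemma \ref{lem:B} for $m\geq15$.
\end{proof}

\begin{theorem}\label{thm:growth} \textbf{(Growth of $G(m)$)}\\
If $d\geq4$ and $m=2d^2+7d+6$, then $G(m)\leq (m-1)!/d!$. Hence $\RD(n)\leq n-m$ for $n\geq (m-1)!/d!$.
\end{theorem}

\begin{proof}
Put $e=d+1$, so that $m=2e^2+3e+1\geq 2e^2+2$. We have $\rho_e\leq m+\binom me\leq m^e$ and $(m!)^2=\prod_{i=1}^m i(m+1-i)\geq m^m$. Lemma \ref{lem:B} therefore gives
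\[
e!\,B_e<m^{e^2}\leq m^{m/2-1}\leq(m-1)!.
\]
So $B_e<N_e$, and $G(m)\leq1+N_{d+1}\leq N_d$. The last claim follows from Theorem \ref{thm:bound}.
\end{proof}

\section{Comparison with Wolfson's Bounds}\label{sec:compare}

\begin{theorem}\label{thm:compare} \textbf{(Comparison of $F$ and $G$)}\\
For all $m\geq1$ we have $G(m)\leq F(m)$, and the inequality is strict for $m\notin\{1,2,3,4,5,15,16\}$. Moreover, $F(m)/G(m)\to\infty$.
\end{theorem}

We recall the definition of $F$ and prove two lemmas before giving the proof.

\begin{definition}\label{def:F} \textbf{(Wolfson's Function, as in \cite[Definition 4.3]{Sutherland})}\\
For integers $j\geq3$ and $x\geq1$, let $\Psi_j(x)=x+\left\lceil\frac1{x+1}\binom{x+j}{j}\right\rceil$. For $3\leq d\leq m-2$, let
\[
\psi_d=(\Psi_3\circ\Psi_4\circ\cdots\circ\Psi_d)(m-d-1),\qquad
A_d=\frac{\psi_d^3-\psi_d}{6},\qquad
\Phi_d=\max\{N_d,\,A_d+m\}.
\]
Here $A_d=\binom{\psi_d+3}{3}-(\psi_d+1)^2$ is the dimension of the moduli space of cubic hypersurfaces in $\mathbb P^{\psi_d}$. For $d=1,2$, the number $\Phi_d$ is again a maximum with first entry $N_d$, and we use only that $\Phi_d\geq N_d$. Then $F(m)=m+1$ for $m\leq3$, and
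\[
F(m)=2\left\lfloor\tfrac12\min_{1\leq d\leq m-2}\Phi_d\right\rfloor+1\qquad\text{for } m\geq4.
\]
\end{definition}

The first lemma follows the strategy of \cite[Section 4]{Sutherland}.

\begin{lemma}\label{lem:F} \textbf{(Lower Bound on $F$)}\\
The numbers $A_d$ are non-decreasing in $d$. If $3\leq e\leq m-2$ and $A_e\geq N_{e-1}$, then $F(m)\geq N_{e-1}+1$.
\end{lemma}

\begin{proof}
Since $\frac1{x+1}\binom{x+j}{j}=(x+2)\cdots(x+j)/j!$, each $\Psi_j$ is increasing. Also $\Psi_{d+1}(m-d-2)\geq m-d-1$. Hence $\psi_{d+1}\geq\psi_d$ and $A_{d+1}\geq A_d$.

It follows that $\Phi_d\geq A_e\geq N_{e-1}$ for $d\geq e$, while $\Phi_d\geq N_d\geq N_{e-1}$ for $d<e$. Finally, $N_{e-1}$ is even, being divisible by $(m-1)(m-2)$.
\end{proof}

\begin{lemma}\label{lem:key} \textbf{(Comparing $A_d$ with $B_{d+1}$)}\\
If $m\geq15$ and $5\leq d\leq m-5$, then $A_d\geq(d+1)!\,B_{d+1}$ and $A_d\geq m^{12}$.
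\end{lemma}

\begin{proof}
Put $y=\frac1m\binom md=\frac1{m-d}\binom{m-1}{d}$. Then $y\geq\frac1m\binom m5\geq9m$ and $\Psi_d(m-d-1)\geq y$. For every $j\geq3$ we have $\Psi_j(x)\geq\frac1{x+1}\binom{x+3}{3}\geq x^2/6$, that is, $\Psi_j(x)/6\geq(x/6)^2$. Applying this to the $d-3$ maps $\Psi_{d-1},\dotsc,\Psi_3$ gives
\[
A_d\geq(\psi_d/6)^3\geq(y/6)^{3\cdot2^{d-3}}\geq(y/6)^{2d+2}\geq m^{12}.
\]
On the other hand,
\[
\rho_{d+1}=m+\frac{my}{d+1}\cdot\frac{m-d}{m-d-1}\leq m+\frac{5my}{24}\leq\frac{my}{4}\leq(y/6)^2 .
\]
By Lemma \ref{lem:B}, $(d+1)!\,B_{d+1}<(y/6)^{2d+2}\leq A_d$.
\end{proof}

\begin{proof} \textbf{(Proof of Theorem \ref{thm:compare})}\\
For $m\leq14$, see Appendix \ref{app:values}. Let $m\geq15$, and let $e\geq5$ be the least integer with $A_e\geq N_{e-1}$. It exists and satisfies $e\leq m-5$, because $A_{m-5}\geq m^{12}>N_{m-6}$. By Lemma \ref{lem:F},
\[
F(m)\geq N_{e-1}+1.
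\]

\emph{Suppose that $e\geq6$.} By Lemma \ref{lem:key} and the minimality of $e$,
\[
e!\,B_e\leq A_{e-1}<N_{e-2}=e(e-1)N_e .
\]
So $B_e<N_e$ and $G(m)\leq N_e+1\leq 2N_e$. Since $N_{e-1}=eN_e$, we obtain
\[
F(m)/G(m)>e/2>1.
\]
For fixed $d$, the number $A_d$ is bounded by a polynomial in $m$, whereas $N_{d-1}$ grows faster than every polynomial. Thus $e\to\infty$ as $m\to\infty$, which proves the limit.

\emph{Suppose that $e=5$}, so that $F(m)\geq N_4+1$. For $m=15,16$ we have $\rho_4<170$ and $170^4<14!$. Lemma \ref{lem:B} then gives $B_4<N_4$, and $G(m)\leq N_4+1\leq F(m)$.

For $m\geq17$ we claim that $\rho_5^5<5\,(m-1)!$. At $m=17$ this holds because $\rho_5<600$ and $600^5<10^{14}<5\cdot16!$. Passing from $m$ to $m+1$ multiplies $\rho_5$ by at most $\frac{m+1}{m-4}<\frac32$. So it multiplies the left side by less than $8$, and it multiplies the right side by $m$. This proves the claim. Lemma \ref{lem:B} now gives $B_5<N_4$. As $N_5<N_4$ too, we conclude that $G(m)\leq N_4<F(m)$.
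\end{proof}

Theorems \ref{thm:bound}, \ref{thm:growth} and \ref{thm:compare} together make up Theorem \ref{thm:main}.

\appendix

\section{Explicit Values}\label{app:values}

For $m=1,\dotsc,5$, both $G$ and $F$ take the values $2,3,4,5,9$; for $F$, see \cite[Theorem 1.1]{Wolfson}. The table evaluates Definitions \ref{def:G} and \ref{def:F} for $6\leq m\leq14$. In this range the column $\psi_4$ shows that $A_4\geq N_4$, so by Lemma \ref{lem:F} only $d\leq4$ matters in the minimum defining $F(m)$. The minimum is attained at $d=3$ for $m\leq12$ and at $d=4$ for $m=13,14$. The values of $G$ and $F$ agree with Table 1 of \cite{Sutherland}.

\begin{center}
\begin{tabular}{|c|r|r|r|r|}
\hline
$m$ & $m^2-3m+3$ & $G(m)$ & $F(m)$ & $\psi_4$\\
\hline
6 & 21 & 21 & 41 & 11\\
7 & 31 & 109 & 121 & 22\\
8 & 43 & 325 & 841 & 47\\
9 & 57 & 1,681 & 6,721 & 88\\
10 & 73 & 15,121 & 60,481 & 162\\
11 & 91 & 151,201 & 604,801 & 283\\
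12 & 111 & 1,663,201 & 6,652,801 & 491\\
13 & 133 & 19,958,401 & 78,485,043 & 778\\
14 & 157 & 259,459,201 & 320,082,459 & 1,243\\
\hline
\end{tabular}
\end{center}

\end{document}
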